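\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\hP}{\widehat P}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Exact and Local Gap Bounds for Finite Posets}
\author{Claude}
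\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a poset $P$ with $n$ elements and width $w$, let $h(x)$ be the expected
rank of $x$ in a uniform linear extension, and let $\gap(P)$ be the longest
spacing that these numbers leave in $[0,n+1]$. Haqi proved a weighted form of
Kahn's ideal conjecture and deduced that $\gap(P)\le2w-1$. We strengthen his
theorem in three ways. First, we extend the weighted inequality from ideals
to all convex subsets, sharpen its constant, and determine all cases of
equality. This gives
\[
 \gap(P)\le 2w-1-\frac{4w(w-1)}{n+2w},
\]
with equality for exactly one poset whenever $2w$ divides $n$. Second, we
prove a local bound in which the elements are discounted by their distance
from the gap, and we show that it is optimal for every profile of distances.
Third, we find the gap that can be guaranteed along a single chain. It has
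order $n^{1/3}$ for $w=2$ and order $\sqrt{nw}$ for all $3\le w\le n$.
\end{abstract}

\section{Introduction}

Throughout, $P$ is a poset with $n\ge1$ elements and width $w$, and
$f:P\to\{1,\ldots,n\}$ is a uniformly random linear extension. The
\emph{expected rank} of $x$ is $h(x)=h_P(x)=\E f(x)$. The expected ranks cut
$[0,n+1]$ into intervals, and, following Aires and Kahn~\cite{AK}, we write
$\gap(P)$ for the length of the longest one. Let $e(Q)$ count the linear
extensions of a poset $Q$, and let $\Max Q$ and $\Min Q$ be its sets of
maximal and minimal elements. Our starting point is the following theorem,
which settled a conjecture of Kahn on ideals, that is, downward-closed sets.

\begin{theorem}[Haqi~\cite{Haqi}]\label{thm:haqi}
If an ideal $D$ of $P$ has $d\ge1$ elements, of which $r$ are maximal, then
\begin{equation}\label{eq:haqi}
 \sum_{a\in\Max D}\frac{e(D-a)}{e(D)}\,h(a)\ge d-r+1 .
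\end{equation}
Consequently $\gap(P)\le2w-1$.
\end{theorem}

No smaller function of $w$ alone can replace $2w-1$. However,
\eqref{eq:haqi} is weak when $r$ is comparable to $d$. For an antichain it
gives $1$, although the left side is at least $(d+1)/2$. It also applies only
to sets that reach the bottom of $P$.

\begin{question}\label{q:exact}
What is the exact form of \eqref{eq:haqi}, which posets are extremal, and
does $D$ have to be an ideal?
\end{question}

For a given gap, Theorem~\ref{thm:haqi} yields the bound $|A|+|B|-1$, where
$A$ consists of the maximal elements below the gap and $B$ of the minimal
elements above it. Every element of $A\cup B$ counts equally, even if its
expected rank is very far from the gap.

\begin{question}\label{q:local}
How much can a distant element of $A\cup B$ contribute to a gap?
\end{question}

For a chain $C\subseteq P$, let $\gap_P(C)$ be the longest spacing left in
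$[0,n+1]$ by the numbers $h_P(x)$ with $x\in C$. Put
\[
 \Gamma(n,w)=\max_P\ \min_C\ \gap_P(C),
\]
where $P$ ranges over the $n$-element posets of width at most $w$, and $C$
over the chains of $P$. Aires and Kahn~\cite[Question~12.2]{AK} asked whether
$\Gamma(n,w)=O(w)$. Haqi~\cite{Haqi} showed that $\Gamma(n,2)$ is already
unbounded, without giving a rate.

\begin{question}\label{q:chain}
What is the order of magnitude of $\Gamma(n,w)$?
\end{question}

\subsection{Main results and proof ideas}

Call $D\subseteq P$ \emph{convex} if $x\le y\le z$ and $x,z\in D$ imply
$y\in D$. Adjoin to $P$ a least element $\hat0$ with $h(\hat0)=0$. Let $D$ be
convex, with $d$ elements and $r$ maximal elements, and choose any $b(x)<x$
for each $x\in\Min D$. Theorem~\ref{thm:convex} states that
\[
 \sum_{a\in\Max D}\frac{e(D-a)}{e(D)}\,h(a)
 -\sum_{x\in\Min D}\frac{e(D-x)}{e(D)}\,h(b(x))
 \ \ge\ \frac{d(d+1)}{d+r}
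 =d-r+1+\frac{r(r-1)}{d+r},
\]
and it lists all cases of equality. The choice $b(x)=\hat0$ strictly improves
\eqref{eq:haqi} for every $r\ge2$. We deduce
\[
 \gap(P)\le2w-1-\frac{4w(w-1)}{n+2w},
\]
which is attained whenever $2w$ divides $n$. We also deduce a version of
Kahn's inequality for arbitrary subsets. For the proof we pass to a
continuous model and freeze all coordinates outside $D$. The FKG inequality
and Minkowski's inequality then compare the quantiles of the maximal elements
with the volume available to $D$.

Next consider a gap of length $G$, and let $\delta_v$ be the distance from
$h(v)$ to it. Theorem~\ref{thm:local} improves $G+1\le|A|+|B|$ to
\[
 G+1\le\sum_{v\in A\cup B}\frac{G}{G+\delta_v}.
\]
Every choice of $G$ and of the distances that gives equality is a limit of
actual posets. The proof uses a unit flow on the Hasse diagram, in which an
edge carries the probability that its ends are adjacent in $f$. The main step
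is Proposition~\ref{prop:pin}, which bounds the flow on many edges at once by
pinning a few coordinates at their means.

The same proposition gives the upper bounds in Theorem~\ref{thm:chain}:
\[
 \Gamma(n,2)=\Theta(n^{1/3}),\qquad
 \Gamma(n,w)=\Theta(\sqrt{nw})\quad(3\le w\le n).
\]
At width two we also need a fluctuation estimate. The lower bounds come from
two explicit ladders, which we analyze at their shortest rung.

\subsection{Proof organization}

Section~\ref{sec:prelim} sets up the continuous model.
Sections~\ref{sec:exact}, \ref{sec:local} and~\ref{sec:chain} treat
Questions~\ref{q:exact}, \ref{q:local} and~\ref{q:chain}, respectively. The
upper bound at width two is proved in Appendix~\ref{app:two}. None of the
proofs uses Theorem~\ref{thm:haqi}.

\section{Related work}

Kahn's conjecture appears for two maximal elements in work of Brightwell and
Trotter~\cite{BrT} and of Bir\'o and Trotter~\cite{BiT}. Aires and
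Kahn~\cite[Conjecture~2.11]{AK} stated it in general, observed that it holds
for $D=P$, and proved that bounded width implies bounded gap. Haqi's proof of
Theorem~\ref{thm:haqi} applies Fishburn's correlation inequality on the
lattice of ideals.

Haqi's theorem has since been used in Aires's proof of the Kahn--Saks
conjecture~\cite{Aires}, and in the work of Aires, Chan, Pak and
Panova~\cite{ACPP} on the $1/3$--$2/3$ conjecture. Aires also localizes it.
Under a hypothesis on variances, he finds an antichain of size $\Omega(G)$
within distance $O(G\log^2G)$ of a gap of length $G$.
Theorem~\ref{thm:local} is a different local statement and has no such
hypothesis. Aguilera~\cite[Section~2.5]{Agu}, following a note of Heilman,
refines \eqref{eq:haqi} by replacing $r$ with a sum of $r$ numbers in
$[0,1]$. Those numbers depend on the laws of the prefixes of $f$, whereas our
bound depends only on $d$ and $r$.

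Convex geometry has long been applied to linear extensions; see Kahn and
Saks~\cite{KS}, Stanley~\cite{Sta}, and Kahn and Linial~\cite{KL}. The flow
in Section~\ref{sec:local} goes back to Edelman, Hibi and Stanley~\cite{EHS}
and Sidorenko~\cite{Sid}. Proposition~\ref{prop:pin} is modeled on the
subspace concentration inequality of Henk and Linke~\cite{HL}, and our use of
the centroid follows theirs. When the pinned elements are the ends of the
edges themselves, the proposition follows from the affine version of that
inequality, due to Freyer, Henk and Kipp~\cite{FHK}. Our applications need
the freedom to pin other elements. In the appendix we use a consequence of
Shepp's XYZ inequality~\cite{She} for variances, as Aires~\cite{Aires} does.

\section{Preliminaries and notation}\label{sec:prelim}

Let $\hP$ be $P$ with a new least element $\hat0$ and a new greatest element
$\hat1$. Put $f(\hat0)=0$ and $f(\hat1)=n+1$, and extend $h$ accordingly. We
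write $Q\oplus R$ for the ordinal sum, with $Q$ below $R$, and $Q\sqcup R$
for the parallel sum. By convention $e(\varnothing)=1$.

The \emph{order polytope} $\OO(Q)$ consists of the order-preserving vectors
in $[0,1]^Q$. It has volume $e(Q)/|Q|!$ and centroid $h_Q/(|Q|+1)$. Its
facets are given by $z_a=1$ for $a\in\Max Q$, by $z_x=0$ for $x\in\Min Q$,
and by $z_x=z_y$ for the cover pairs of $Q$; see \cite{Sta} and
\cite[Section~3]{AK}. Since $\OO(Q\sqcup R)=\OO(Q)\times\OO(R)$, we have
\begin{equation}\label{eq:parallel}
 \frac{h_{Q\sqcup R}(x)}{|Q|+|R|+1}=\frac{h_Q(x)}{|Q|+1}\qquad(x\in Q).
\end{equation}

Let $\xi_1,\ldots,\xi_{n+1}$ be exponential variables of mean one,
independent of each other and of $f$. Set
\[
 X_x=\xi_1+\cdots+\xi_{f(x)}\qquad(x\in\hP).
\]
Then $\E X=h$, and $X$ has the log-concave density
$\exp(-z_{\hat1})/e(P)$ on the cone
\[
 K=\{z\in\R^{\hP}:z_{\hat0}=0,\ z_x\le z_y\text{ whenever }x<y\}.
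\]

We use five classical inequalities. For the first three see
\cite[Chapter~7]{Sch}, for the fourth \cite{KR}, and for the last
\cite[Section~5]{LV}.
\begin{itemize}
\item \emph{Brunn--Minkowski.} Nonempty compact convex sets
$M,N\subset\R^d$ satisfy
$\vol(M+N)^{1/d}\ge\vol(M)^{1/d}+\vol(N)^{1/d}$.
\item \emph{Minkowski.} Let $M,N\subset\R^d$ be full-dimensional polytopes,
and let $N$ have facets $F_i$ with outer unit normals $\nu_i$. Then
\[
 \sum_i\frac{\vol_{d-1}(F_i)}{d\,\vol N}\,\max_{z\in M}\langle\nu_i,z\rangle
 \ge\Bigl(\frac{\vol M}{\vol N}\Bigr)^{1/d}.
\]
Equality holds only if $M$ is a translate of a positive multiple of $N$.
\item \emph{Pr\'ekopa--Leindler.} Let $0<\varepsilon<1$. If nonnegative
integrable functions satisfy
$g((1-\varepsilon)y+\varepsilon z)\ge g_0(y)^{1-\varepsilon}g_1(z)^\varepsilon$
for all $y,z$, then
$\int g\ge(\int g_0)^{1-\varepsilon}(\int g_1)^\varepsilon$. In particular,
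marginals of log-concave functions are log-concave.
\item \emph{FKG.} If a probability density on $\R^d$ satisfies
$g(y\vee z)g(y\wedge z)\ge g(y)g(z)$, then any two square-integrable
increasing functions have nonnegative covariance.
\item \emph{Moment comparison.} A real variable $Y$ with a log-concave
density satisfies $\E Y^4\le c_0(\E|Y|)^4$, where $c_0$ is an absolute
constant.
\end{itemize}

\section{Exact gap--width bound}\label{sec:exact}

\begin{theorem}[Weighted inequality for convex sets]\label{thm:convex}
Let $D\subseteq P$ be nonempty and convex. Put $d=|D|$, $r=|\Max D|$ and
$p_x=e(D-x)/e(D)$. For each $x\in\Min D$ choose $b(x)\in\hP$ with $b(x)<x$.
Then
\begin{equation}\label{eq:convex}
 \sum_{a\in\Max D}p_a\,h(a)-\sum_{x\in\Min D}p_x\,h(b(x))
 \ge\frac{d(d+1)}{d+r}.
\end{equation}
Equality holds if and only if both of the following conditions hold.
\begin{enumerate}
\item[(i)] $\hP=Q\oplus D\oplus R$, where $Q$ has a greatest element $b$, and
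$b(x)=b$ for all $x\in\Min D$.
\item[(ii)] $D$ is a parallel sum of $r$ posets of size $d/r$, each with a
greatest element.
\end{enumerate}
\end{theorem}

The weights in each of the two sums add up to one. This gives an unweighted
statement for which convexity is not needed.

\begin{corollary}\label{cor:subsets}
Let $D\subseteq P$ be any nonempty set, with $d=|D|$ and $r=|\Max D|$.
Suppose that each element of $D$ lies strictly above an element of $\hP$
whose expected rank is at least $s$. Then
\[
 \max_{x\in D}h(x)\ge s+\frac{d(d+1)}{d+r}.
\]
In particular, every nonempty $S\subseteq P$ satisfies
\[
 \max_{x\in S}h(x)-\min_{x\in S}h(x)\ge|S|-|\Max S|-|\Min S|+1.
\]
\end{corollary}

\begin{proof}
Add to $D$ all elements lying between two of its elements. The result is
convex and has the same maximal and minimal elements. Since $d(d+1)/(d+r)$
increases with $d$, the first claim follows from \eqref{eq:convex}. The
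second claim is trivial if $S$ is an antichain. Otherwise apply the first to
$D=S\setminus\Min S$, using $d(d+1)/(d+r)\ge d-r+1$ and
$\Max D\subseteq\Max S$.
\end{proof}

Let $H_{w,m}$ be the parallel sum of $w$ chains with $m$ elements each.

\begin{corollary}\label{cor:gap}
Every poset with $n$ elements and width $w$ satisfies
\begin{equation}\label{eq:gap}
 \gap(P)\le1+\frac{2(w-1)n}{n+2w}=2w-1-\frac{4w(w-1)}{n+2w}.
\end{equation}
For $w\ge2$, equality holds if and only if $P\cong H_{w,m}\oplus H_{w,m}$ for
some $m$.
\end{corollary}

\begin{proof}
Let $s<t$ be consecutive values of $h$ on $\hP$. Put
$D=\{x\in P:h(x)\le s\}$, $d=|D|$ and $d'=n-d$. Theorem~\ref{thm:convex} with
$b(x)=\hat0$ gives
\[
 s\ge\frac{d(d+1)}{d+w}=d-(w-1)\frac d{d+w},
\]
and this is also true when $d=0$. The dual poset gives the same bound for
$n+1-t$, with $d'$ in place of $d$. Hence
\[
 t-s\le1+(w-1)\Bigl(\frac d{d+w}+\frac{d'}{d'+w}\Bigr),
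\]
and \eqref{eq:gap} follows from the concavity of $d\mapsto d/(d+w)$.

If $w\ge2$, equality forces $d=d'$, $|\Max D|=|\Min(P\setminus D)|=w$, and
equality in both applications of the theorem. Thus
$P=D\oplus(P\setminus D)$, and each summand is a parallel sum of $w$ posets
of equal size. These are chains, because $P$ has width $w$. The converse
follows from \eqref{eq:parallel}.
\end{proof}

\begin{remark}
We do not determine the exact maximum of the gap when $2w$ does not divide
$n$. For $n\ge2w$, take $m=\lfloor n/(2w)\rfloor$ and place a chain on top of
$H_{w,m}\oplus H_{w,m}$. The gap is $1+2(w-1)m/(m+1)$, which is within
$8w^3/n^2$ of \eqref{eq:gap}.
\end{remark}

\subsection{The volume available to a convex set}

Fix $D$ as in Theorem~\ref{thm:convex}, and put
$\omega=(X_y)_{y\in\hP\setminus D}$. Given $\omega$, the vector
$(X_x)_{x\in D}$ is uniform on the polytope
$K(\omega)=\{z\in\R^D:(\omega,z)\in K\}$. Define
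\[
 \lambda=\lambda(\omega)=\Bigl(\frac{\vol K(\omega)}{\vol\OO(D)}\Bigr)^{1/d}.
\]
The density of $\omega$ is proportional to
$\exp(-\omega_{\hat1})\lambda(\omega)^d$.

\begin{lemma}\label{lem:room}
$\E\lambda\ge d+1$.
\end{lemma}

\begin{proof}
Let $U$ be the set of elements of $\hP\setminus D$ that lie below no element
of $D$. It is upward closed and contains $\hat1$. By convexity,
$I=\hP\setminus(D\cup U)$ is an ideal, and it contains $\hat0$. So each
vector of $\OO(D)$, extended by $0$ on $I$ and by $1$ on $U$, belongs to $K$.
Since $K$ is a convex cone,
\[
 K(\omega+t\one_U)\supseteq K(\omega)+t\,\OO(D)\qquad(t\ge0).
\]
By Brunn--Minkowski, $\lambda(\omega+t\one_U)\ge\lambda(\omega)+t$ whenever
$\lambda(\omega)>0$.

Condition on the line $\omega+\R\one_U$, and parametrize it by
$s=\omega_{\hat1}$. On this line $\lambda$ is positive on a half-line with
left endpoint $s_0\ge0$. There $\lambda$ is concave, again by
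Brunn--Minkowski, and it satisfies $\lambda(s)\le s$ and $\lambda'\ge1$
almost everywhere. Integration by parts gives
\[
 \int_{s_0}^\infty\lambda^{d+1}\exp(-s)\,ds
 \ge(d+1)\int_{s_0}^\infty\lambda^d\lambda'\exp(-s)\,ds
 \ge(d+1)\int_{s_0}^\infty\lambda^d\exp(-s)\,ds .
\]
Thus the conditional mean of $\lambda$ is at least $d+1$.
\end{proof}

\subsection{A pointwise inequality for quantiles}

Fix $\omega$ with $\lambda>0$. For $a\in\Max D$ and $0<u\le1$, let $y_a(u)$
be the least number with $\PP(X_a\le y_a(u)\mid\omega)=u$. Note that
$b(x)\notin D$, because $x$ is minimal in $D$.

\begin{lemma}\label{lem:quantile}
For $0<u\le1$,
\begin{equation}\label{eq:quantile}
 \sum_{a\in\Max D}p_a\,y_a(u)-\sum_{x\in\Min D}p_x\,\omega_{b(x)}
 \ge u^{r/d}\lambda .
\end{equation}
If equality holds, then
\begin{equation}\label{eq:quantile-eq}
 y_a(u)-\omega_{b(x)}=u^{r/d}\lambda
 \qquad(x\in\Min D,\ a\in\Max D,\ x\le a).
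\end{equation}
\end{lemma}

\begin{proof}
Let $M=\{z\in K(\omega):z_a\le y_a(u)\text{ for all }a\in\Max D\}$. The set
$K(\omega)$ is closed under $\vee$ and $\wedge$, and $M$ is the intersection
of $r$ decreasing events of probability $u$. By FKG,
$\vol M\ge u^r\vol K(\omega)$, that is,
\[
 \Bigl(\frac{\vol M}{\vol\OO(D)}\Bigr)^{1/d}\ge u^{r/d}\lambda .
\]
Apply Minkowski's inequality with $N=\OO(D)$. The facet $z_a=1$ is a copy of
$\OO(D-a)$, so its volume is $d\,p_a\vol\OO(D)$. Likewise, the facet $z_x=0$
has volume $d\,p_x\vol\OO(D)$. The three types of facet correspond to the
following bounds, valid on $M$:
\[
 z_a\le y_a(u),\qquad -z_x\le-\omega_{b(x)},\qquad
 z_x-z_y\le0\ \text{ when $y$ covers $x$}.
\]
Substituting them proves \eqref{eq:quantile}.

In the case of equality, $M=\tau+u^{r/d}\lambda\,\OO(D)$ for some
$\tau\in\R^D$, and each of these bounds is attained. The third type shows
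that $\tau_x=\tau_y$ for comparable $x,y$. The first two give
$\tau_a+u^{r/d}\lambda=y_a(u)$ and $\tau_x=\omega_{b(x)}$. This proves
\eqref{eq:quantile-eq}.
\end{proof}

\subsection{Averaging and the cases of equality}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
We have $\int_0^1y_a(u)\,du=\E[X_a\mid\omega]$ and
$\int_0^1u^{r/d}\,du=d/(d+r)$. Integrating \eqref{eq:quantile} over $u$ and
$\omega$ shows that the left side of \eqref{eq:convex} is at least
$\frac d{d+r}\E\lambda$. Lemma~\ref{lem:room} now gives \eqref{eq:convex}.

If (i) and (ii) hold and $m=d/r$, then \eqref{eq:parallel} gives
$h(a)-h(b)=(d+1)m/(m+1)$ for every $a\in\Max D$. So equality holds.

Conversely, assume equality. Then $\E\lambda=d+1$, and for almost every
$\omega$ equality holds in \eqref{eq:quantile} for almost every $u$. By left
continuity it holds for all $u\in(0,1]$. Take $u=1$ in
\eqref{eq:quantile-eq}, and note that $y_a(1)=\min_{y>a}\omega_y$. Almost
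surely the differences $\omega_y-\omega_{y'}$, for ordered pairs $y\ne y'$,
are all distinct. Hence all the $b(x)$ equal one element $b$, and all the
minima $\min_{y>a}\omega_y$ are attained at one element $y^*$, which is
determined by $f$. Therefore
\[
 d+1=\E\lambda=\E[X_{y^*}-X_b]=\E[f(y^*)-f(b)].
\]
All of $D$ lies between $b$ and $y^*$. It follows that, in every linear
extension, $D$ fills the $d$ positions immediately after $b$. Any two
extensions are connected by adjacent transpositions, and one such
transposition cannot carry an element across the block $\{b\}\cup D$. So the
set of elements preceding $b$ is the same in all extensions. This proves (i).

By (i), the vector $F=((X_x-\omega_b)/\lambda)_{x\in D}$ is uniform on
$\OO(D)$, given $\omega$. Now \eqref{eq:quantile-eq} says that
$\PP(F_a\le t)=t^{d/r}$ for $0<t\le1$. On the other hand, this probability
has order $t^{|D_a|}$ as $t\to0$, where $D_a=\{x\in D:x\le a\}$. Thus each of
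the $r$ ideals $D_a$ of $D$ has size $d/r$. They cover $D$, so they are
disjoint. This proves (ii).
\end{proof}

\section{Local gap bound}\label{sec:local}

Let $s<t$ be consecutive values of $h$ on $\hP$. Put $G=t-s$ and
\[
 A=\Max\{x\in\hP:h(x)\le s\},\qquad B=\Min\{x\in\hP:h(x)\ge t\}.
\]
Let $\delta_a=s-h(a)$ for $a\in A$, and $\delta_b=h(b)-t$ for $b\in B$.

\begin{theorem}[Local gap inequality]\label{thm:local}
Every gap satisfies
\begin{equation}\label{eq:local}
 G+1\le\sum_{v\in A\cup B}\frac G{G+\delta_v}.
\end{equation}
Conversely, let $A,B$ be disjoint nonempty finite sets. Let $G>0$ and
$\delta_v\ge0$ give equality in \eqref{eq:local}, and suppose that
$\min_A\delta=\min_B\delta=0$. Then there is a sequence of posets, each with
a gap whose associated sets are $A$ and $B$, such that the lengths of the
gaps tend to $G$ and the distances tend to the $\delta_v$.
\end{theorem}

\subsection{The adjacency flow}

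An \emph{edge} is a pair $xy$ such that $y$ covers $x$ in $\hP$. Define its
\emph{length} and its \emph{flow} by
\[
 |xy|=h(y)-h(x),\qquad\varphi(xy)=\PP\bigl(f(y)=f(x)+1\bigr).
\]
The next lemma is known in substance \cite{EHS,Sid,AK}; we include its short
proof.

\begin{lemma}\label{lem:flow}
The function $\varphi$ is a unit flow from $\hat0$ to $\hat1$. If $y<x<y'$,
then the flow through $x$ is at least $1/(h(y')-h(y))$.
\end{lemma}

\begin{proof}
The flow out of $\hat0$ is one. For $x\in P$, condition on the order of the
other elements. Then $x$ is uniform among some number $W$ of consecutive
slots. It immediately follows a smaller element of $\hP$ exactly in the first
slot, and it immediately precedes a larger one exactly in the last. So its
inflow and its outflow both equal $\E[1/W]$. Finally $W\le f(y')-f(y)$, and
Jensen's inequality applies.
\end{proof}

Decomposing $\varphi$ into paths, we obtain a random maximal chain
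$\mathcal C$ of $\hP$ that uses each edge $xy$ with probability
$\varphi(xy)$.

\subsection{Pinning coordinates at their means}

\begin{proposition}[Pinning inequality]\label{prop:pin}
Let $S\subseteq\hP$ be nonempty, and let $E$ be a set of edges. For each
$xy\in E$ let $a_{xy},b_{xy}\in S$ satisfy $x\le a_{xy}$ and $b_{xy}\le y$.
Then
\[
 \sum_{xy\in E}\varphi(xy)\bigl(h(b_{xy})-h(a_{xy})\bigr)\le|S|-1 .
\]
\end{proposition}

\begin{proof}
Put $\sigma_{xy}=h(b_{xy})-h(a_{xy})$ and $k=|S|-1$. We may discard the edges
with $\sigma_{xy}\le0$, and we may assume that $k\ge1$. Fix $v_0\in S$. The
linear map $\Pi z=(z_v-z_{v_0})_{v\in S-v_0}$ sends the span of $K$ onto
$\R^k$. Put $c=\Pi h$. Every $z'\in K$ with $\Pi z'=c$ satisfies
\begin{equation}\label{eq:slack}
 z'_y-z'_x\ge z'_{b_{xy}}-z'_{a_{xy}}=\sigma_{xy}\qquad(xy\in E).
\end{equation}

For $0<\varepsilon<1$, let
\[
 K_\varepsilon=\{z\in K:z_y-z_x\ge\varepsilon\sigma_{xy}
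 \text{ for all }xy\in E\}.
\]
Let $\rho$ be the density of $X$, and put
$\rho_\varepsilon=\rho\one_{K_\varepsilon}$. By \eqref{eq:slack},
\[
 \rho_\varepsilon\bigl((1-\varepsilon)z+\varepsilon z'\bigr)
 \ge\rho(z)^{1-\varepsilon}\rho(z')^\varepsilon
 \qquad\text{whenever }\Pi z'=c .
\]
Let $g$ and $g_\varepsilon$ be the marginals of $\rho$ and $\rho_\varepsilon$
under $\Pi$. Pr\'ekopa--Leindler, applied on the fibers of $\Pi$, gives
\[
 g_\varepsilon\bigl((1-\varepsilon)u+\varepsilon c\bigr)
 \ge g(u)^{1-\varepsilon}g(c)^\varepsilon\qquad(u\in\R^k).
\]
The density $g$ is log-concave, and its mean $c$ is interior to its support.
So there is $\eta\in\R^k$ with $g(u)\le g(c)\exp\langle\eta,u-c\rangle$ for
all $u$. The right side above is therefore at least
$g(u)(1-\varepsilon\langle\eta,u-c\rangle)$, which has integral one.
Integrating over $u$, we obtain
\[
 \PP(X\in K_\varepsilon)=\int g_\varepsilon\ge(1-\varepsilon)^k .
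\]

Now put $W=\sum_{xy\in E}\sigma_{xy}\one_{\{f(y)=f(x)+1\}}$. Given $f$, the
differences $X_y-X_x$ over the edges with $f(y)=f(x)+1$ are distinct members
of the sequence $(\xi_i)$. Hence
$\PP(X\in K_\varepsilon\mid f)\le\exp(-\varepsilon W)$, and so
\[
 \E\exp(-\varepsilon W)\ge(1-\varepsilon)^k .
\]
Comparing derivatives at $\varepsilon=0$ gives $\E W\le k$, as required.
\end{proof}

\begin{corollary}\label{cor:segment}
Consider an upward path of $m+1$ edges, $m\ge0$, whose interior vertices lie
on no other edges. If it has total length $\ell$ and carries flow $\varphi$,
then
\[
 m\le\varphi\ell\le m+1 .
\]
\end{corollary}

\begin{proof}
Use Proposition~\ref{prop:pin} with $a_{xy}=x$ and $b_{xy}=y$. Applied to the
path, it gives the upper bound. The other edges meet at most $n+2-m$
vertices, so they contribute at most $n+1-m$ to $\sum\varphi(xy)|xy|$. The
whole sum is the expected total length of $\mathcal C$, which is $n+1$. This
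gives the lower bound.
\end{proof}

\subsection{Proof of the local bound and of its optimality}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $E$ be the set of edges $xy$ with $h(x)\le s$ and $h(y)\ge t$. Their
total flow is one. For each of them choose $a_{xy}\in A$ and $b_{xy}\in B$
with $x\le a_{xy}$ and $b_{xy}\le y$, and put
\[
 \sigma_{xy}=h(b_{xy})-h(a_{xy})=G+\delta_{a_{xy}}+\delta_{b_{xy}} .
\]
For $0<u\le1/G$, the set $S_u=\{v\in A\cup B:G+\delta_v\le1/u\}$ is nonempty.
It contains $a_{xy}$ and $b_{xy}$ whenever $\sigma_{xy}\le1/u$. By
Proposition~\ref{prop:pin},
\[
 1=\int_0^{1/G}\sum_{\substack{xy\in E\\ \sigma_{xy}\le1/u}}
 \varphi(xy)\sigma_{xy}\,du
 \le\int_0^{1/G}(|S_u|-1)\,du
 =\sum_{v\in A\cup B}\frac1{G+\delta_v}-\frac1G .
\]
This is \eqref{eq:local}.

For the converse, choose $a_0\in A$ and $b_0\in B$ with
$\delta_{a_0}=\delta_{b_0}=0$. Let $T$ be the tree on $A\cup B$ formed by the
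pairs $ab\in A\times B$ with $a=a_0$ or $b=b_0$. Put
$\theta_{ab}=1/(G+\delta_a+\delta_b)$. Equality in \eqref{eq:local} says that
$\sum_{ab\in T}\theta_{ab}=1$. For a large integer $N$, let
$m_{ab}=\lceil N\theta_{ab}\rceil$ and $m=\sum_{ab\in T}m_{ab}$.

Define a poset by setting $a<b$ for $ab\in T$, attaching a new chain of
$\sum_{b:\,ab\in T}m_{ab}$ elements below each $a$, and attaching a new chain
of $\sum_{a:\,ab\in T}m_{ab}$ elements above each $b$. It has
$n=2m+|A|+|B|$ elements. Let $F$ be uniform on its order polytope. The
density of $(F_v)_{v\in A\cup B}$ is proportional to
\[
 \Psi=\prod_{ab\in T}\bigl(4F_a(1-F_b)\bigr)^{m_{ab}}
 \one_{\{0\le F_a\le F_b\le1\}} .
\]
Since $T$ is a tree, we may use the affine coordinates
$\zeta=\sqrt m\,(F_{a_0}-\frac12)$ and $\eta_{ab}=2m(F_b-F_a)\ge0$,
$ab\in T$. For fixed values of these coordinates,
$4F_a(1-F_b)=1-(4\zeta^2+\eta_{ab}+o(1))/m$ as $N\to\infty$. Hence
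\[
 \Psi\longrightarrow
 \exp\Bigl(-4\zeta^2-\sum_{ab\in T}\theta_{ab}\eta_{ab}\Bigr).
\]
On the support of $\Psi$, the quantity $4F_a(1-F_b)$ is at most
$1-(2F_a-1)^2$ and at most $(1-(F_b-F_a))^2$. Taking the geometric mean of
these bounds gives $\Psi\le\exp(-c\zeta^2-c\sum\eta_{ab})$, with $c>0$
independent of $N$. By dominated convergence, each $ab\in T$ satisfies
\[
 h(b)-h(a)=\frac{n+1}{2m}\,\E\eta_{ab}
 \longrightarrow\frac1{\theta_{ab}}=G+\delta_a+\delta_b .
\]
Thus $h(b_0)-h(a_0)\to G$, $h(a_0)-h(a)\to\delta_a$ and
$h(b)-h(b_0)\to\delta_b$. For large $N$, the interval from $\max_Ah$ to
$\min_Bh$ is the required gap.
\end{proof}

\section{The order of the chain gap}\label{sec:chain}

\begin{theorem}\label{thm:chain}
With absolute implied constants,
\[
 \Gamma(n,2)=\Theta(n^{1/3}),\qquad
 \Gamma(n,w)=\Theta(\sqrt{nw})\quad(3\le w\le n).
\]
Moreover, $\Gamma(n,w)\le\sqrt{20w(n+1)}$ for all $n$ and $w$.
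\end{theorem}

Enlarging a chain cannot increase its gap. Hence all chains of $P$ have gap
at least $L$ if and only if every maximal chain of $\hP$ has an edge of
length at least $L$.

\subsection{The flow on long edges}

\begin{lemma}\label{lem:long}
Let $J$ be an interval of length $|J|$, and let $\ell>0$. The edges $xy$ with
$h(x),h(y)\in J$ and $|xy|\ge\ell$ carry total flow at most $20w|J|/\ell^2$.
\end{lemma}

\begin{proof}
We may assume that there is such an edge, so that $|J|\ge\ell$. Partition $J$
into at most $5|J|/\ell$ intervals of length at most $\ell/4$. By Dilworth's
theorem, partition $\hP$ into $w$ chains. A \emph{block} is the set of
elements of one chain whose expected ranks lie in one of the intervals. Let
$S$ consist of the least and greatest elements of the nonempty blocks, so
that $|S|\le10w|J|/\ell$. For each edge in question, let $a_{xy}$ be the
greatest element in the block of $x$, and let $b_{xy}$ be the least element
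in the block of $y$. Then $h(b_{xy})-h(a_{xy})\ge\ell/2$, and
Proposition~\ref{prop:pin} gives the bound.
\end{proof}

At width two we need the following stronger estimate, proved in
Appendix~\ref{app:two}.

\begin{proposition}\label{prop:two}
Every $n$-element poset of width at most two has a chain with gap
$O(n^{1/3})$.
\end{proposition}

\subsection{The ladder constructions}

\begin{definition}
For positive integers $k$ and $M$, start with two chains
\[
 \hat0=B_0<B_1<\cdots<B_k,\qquad A_1<\cdots<A_k<A_{k+1}=\hat1 .
\]
Lengthen them by inserting $M(k-i)$ elements between $B_i$ and $B_{i+1}$ for
$0\le i<k$, and $Mi$ elements between $A_i$ and $A_{i+1}$ for $1\le i\le k$.
\begin{itemize}
\item For $\Lambda_{2,k}$, take $M=k$ and impose $B_i<A_i$ for $1\le i\le k$.
\item For $\Lambda_{3,k}$, take $M=1$, add a chain $C_1<\cdots<C_k$, and
impose $B_i<C_i<A_i$ for $1\le i\le k$.
\end{itemize}
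In each case, take the transitive closure and delete $\hat0$ and $\hat1$.
\end{definition}

The poset $\Lambda_{2,k}$ has $k^3+k^2+2k$ elements and width at most two.
The poset $\Lambda_{3,k}$ has $k^2+4k$ elements and width at most three.
Their edges are the consecutive pairs in the chains, together with the
imposed pairs.

\begin{proposition}\label{prop:ladder}
Every chain in $\Lambda_{2,k}$ or in $\Lambda_{3,k}$ has gap at least $k/24$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:chain} assuming
Propositions~\ref{prop:two} and~\ref{prop:ladder}]
If all chains have gap at least $L$, then $\mathcal C$ always uses an edge of
length at least $L$. Lemma~\ref{lem:long} with $J=[0,n+1]$ gives
$1\le20w(n+1)/L^2$. Together with Proposition~\ref{prop:two}, this proves the
upper bounds.

Placing a chain on top of a poset does not change its least chain gap. So,
for the lower bounds, it suffices to use at most $n$ elements. For $w=2$ and
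$n\ge4$, take the largest $\Lambda_{2,k}$ that fits; smaller $n$ are trivial.
For $w\ge3$, put $q=\lfloor w/3\rfloor$. If $n<5q$, take a $w$-element
antichain, whose chains have gap at least $(w+1)/2=\Omega(\sqrt{nw})$.
Otherwise let $k$ be the largest integer with $q(k^2+4k)\le n$, and take the
parallel sum of $q$ copies of $\Lambda_{3,k}$. By \eqref{eq:parallel}, this
multiplies all spacings by at least $q/2$. Every chain then has gap at least
$qk/48=\Omega(\sqrt{nw})$.
\end{proof}

\subsection{The shortest rung}

\begin{proof}[Proof of Proposition~\ref{prop:ladder}]
Let the path from $B_i$ to $B_{i+1}$ have flow $u_i$ and length $\beta_i$.
Let the path from $A_i$ to $A_{i+1}$ have flow $v_i$ and length $\alpha_i$.
By Corollary~\ref{cor:segment},
\begin{equation}\label{eq:segments}
 M(k-i)\le u_i\beta_i\le M(k-i)+1,\qquad Mi\le v_i\alpha_i\le Mi+1 .
\end{equation}
Put $u_k=v_0=0$. By conservation of flow, $u_i$ is nonincreasing and $v_i$ is
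nondecreasing. No chain uses both paths with index $i$, so $u_i+v_i\le1$. Put
$\pi_i=v_i/(u_i+v_i)$ for $0\le i\le k$.

Choose $j\in\{1,\ldots,k\}$ to minimize $z_i=h(A_i)-h(B_i)$, and write
$z=z_j$. Since $z_{i+1}-z_i=\alpha_i-\beta_i$, we have $\alpha_j\ge\beta_j$
if $j<k$, and $\alpha_{j-1}\le\beta_{j-1}$ if $j>1$. Now \eqref{eq:segments}
gives
\begin{equation}\label{eq:ratio}
 \pi_j\le\frac{Mj+1}{Mk+1},\qquad
 \pi_{j-1}\ge\frac{M(j-1)}{Mk+1},\qquad
 \pi_j-\pi_{j-1}\le\frac2k .
\end{equation}
These bounds also hold for $j=k$ and $j=1$, because $\pi_k=1$ and $\pi_0=0$.

\smallskip\noindent\textbf{Width three.}
Here $M=1$. By \eqref{eq:ratio},
\[
 u_j\le u_{j-1}\le1-\pi_{j-1}\le\frac{k-j+2}{k+1},\qquad
 v_{j-1}\le v_j\le\pi_j\le\frac{j+1}{k+1}.
\]
So \eqref{eq:segments} gives $\beta_j\ge k/3$ if $j<k$, and
$\alpha_{j-1}\ge k/3$ if $j>1$.

Suppose that $z\le k/12$. Whenever the edges exist,
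\[
 |C_jC_{j+1}|\ge\beta_j-z\ge k/4,\qquad
 |C_{j-1}C_j|\ge\alpha_{j-1}-z\ge k/4 .
\]
By Corollary~\ref{cor:segment} with $m=0$, each of them carries flow at most
$4/k$. By Lemma~\ref{lem:flow}, the flow through $C_j$ is at least $12/k$.
Hence $\varphi(B_jC_j)=u_{j-1}-u_j$ and $\varphi(C_jA_j)=v_j-v_{j-1}$ are
both at least $8/k$. Therefore
\[
 \pi_j-\pi_{j-1}
 =\frac{v_j(u_{j-1}-u_j)+u_j(v_j-v_{j-1})}{(u_j+v_j)(u_{j-1}+v_{j-1})}
 \ge\frac8k,
\]
contrary to \eqref{eq:ratio}. Thus $z_i>k/12$ for all $i$.

Every maximal chain contains a run $B_i,C_i,\ldots,C_l,A_l$ with $i\le l$. If
$i=l$, one of its two edges has length at least $z_i/2>k/24$. If $i<l$, then
\[
 h(C_{i+1})-h(B_i)\ge\beta_i\ge k-i,\qquad
 h(A_l)-h(C_{l-1})\ge\alpha_{l-1}\ge i .
\]
Each left side is the total length of two edges of the chain. So some edge
has length at least $k/4$.

\smallskip\noindent\textbf{Width two.}
Here $M=k$ and $\pi_i=v_i$. Every maximal chain uses an edge $B_iA_i$, so it
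suffices to show that $z\ge k/24$. For $1\le i\le k$ put
\[
 T_i=X_{A_{i+1}}-X_{A_i},\qquad N_i=ki/T_i,
\]
and put $N_0=0$.

Let $y$ be the element covering $A_i$. We compute the density of
$X_y-X_{A_i}$ at $0+$ in two ways. Given $f$, this difference is a sum of
$f(y)-f(A_i)$ exponentials, so the density is $v_i$. Given $T_i$, it is the
least of $ki$ independent uniform points of $[0,T_i]$, so the density is
$\E N_i$, by monotone convergence. Hence $\E N_i=v_i$. By
\eqref{eq:segments},
\[
 \E\frac{(N_i-v_i)^2}{N_i}=\frac{v_i^2\alpha_i}{ki}-v_i\le\frac{v_i}{ki},
\]
and Cauchy--Schwarz gives $\E|N_i-v_i|\le v_i/\sqrt{ki}$. For
$i\in\{j-1,j\}$ with $i\ge1$, \eqref{eq:ratio} gives
$v_i\le(j+1)/k\le3i/k$, and so $\E|N_i-v_i|\le3/k$. Using \eqref{eq:ratio}
once more, we obtain
\[
 \E|N_j-N_{j-1}|\le8/k .
\]

Put $Z=X_{A_j}-X_{B_j}$. Condition on all the $X_{B_i}$ and on all the
$X_{A_i}$ with $i\ne j$. Then $X_{A_j}$ has a density $\psi$ proportional to
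$T_{j-1}^{k(j-1)}T_j^{kj}$ on the interval from
$\max(X_{B_j},X_{A_{j-1}})$ to $X_{A_{j+1}}$. For $j=1$ the terms with index
$0$ are omitted. We have $\psi'/\psi=N_{j-1}-N_j$, and $(1-\exp(-Z/z))\psi$
vanishes at both ends of the interval. Integrating by parts and averaging
gives
\[
 \frac1z\,\E\exp(-Z/z)
 =\E\bigl[(1-\exp(-Z/z))(N_j-N_{j-1})\bigr]\le\frac8k .
\]
Since $\E Z=z$, Jensen's inequality shows that the left side is at least
$1/(3z)$. Hence $z\ge k/24$.
\end{proof}

\appendix
\section{The upper bound at width two}\label{app:two}

We prove two probabilistic lemmas and then deduce
Proposition~\ref{prop:two}. Write $\bar X=X-h$.

\subsection{Fluctuations and the flow on a set of edges}

\begin{lemma}\label{lem:fluct}
There is an absolute constant $c_1$ with the following property. If
$x_0<\cdots<x_m$ in $\hP$ and $h(x_i)-h(x_{i-1})\le\Delta$ for all $i$, then
\[
 \E\max_i|\bar X_{x_i}-\bar X_{x_0}|\le c_1\Delta\sqrt m .
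\]
\end{lemma}

\begin{proof}
Fix $y\in\hP$. The vector $(X_v-X_y)_{v\in\hP}$ has density proportional to
$\exp(z_{\hat0}-z_{\hat1})$ on the lattice of order-preserving vectors with
$z_y=0$. By FKG, $\Cov(X_x-X_y,X_{x'}-X_y)\ge0$, and therefore
\[
 \Var(X_{x'}-X_x)\le\Var(X_{x'}-X_y)+\Var(X_y-X_x).
\]
By moment comparison, each $X_{x_i}-X_{x_{i-1}}$ has variance $O(\Delta^2)$.
So $X_{x_j}-X_{x_i}$ has variance $O(\Delta^2|j-i|)$. A second use of moment
comparison gives $\E(\bar X_{x_j}-\bar X_{x_i})^4=O(\Delta^4(j-i)^2)$.

Each index interval $[0,i]$ is a union of dyadic intervals of distinct
lengths, and $[0,m]$ contains at most $m2^{-l}$ dyadic intervals of length
$2^l$. The expected maximum is thus at most
\[
 \sum_{l\ge0:\ 2^l\le m}O\bigl((m2^{-l}\Delta^44^l)^{1/4}\bigr)
 =O(\Delta\sqrt m).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:group}
If a nonempty set $E$ of edges carries total flow $\Phi$, then
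$\Phi\cdot\E\min_{xy\in E}(X_y-X_x)\le1$.
\end{lemma}

\begin{proof}
Let $Y$ be the minimum. It is a concave function of $X$, so $\PP(Y>s)$ is
log-concave in $s$, by Pr\'ekopa--Leindler. Also $\PP(Y>0)=1$. Let $W$ count
the edges of $E$ whose ends are adjacent in $f$, so that $\E W=\Phi$. As in
Proposition~\ref{prop:pin}, $\PP(Y>s)\le\E\exp(-sW)$ for $s\ge0$. Hence the
right derivative of $\log\PP(Y>s)$ at zero is at most $-\Phi$. By concavity
$\PP(Y>s)\le\exp(-\Phi s)$ for all $s\ge0$. Integrate over $s$.
\end{proof}

\subsection{Proof of the proposition}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Partition $\hP$ into two chains. Suppose that every chain of $P$ has gap at
least $L$. Put $\kappa=3200$; we may assume that $L\ge2\kappa$.

Say that an edge $xy$ \emph{crosses} $t$ if $h(x)\le t<h(y)$. By
Lemma~\ref{lem:long} with $J=[t-2\ell,t+2\ell]$, the edges that cross $t$ and
have length in $[\ell,2\ell)$ carry flow at most $160/\ell$. Summing over
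dyadic ranges gives
\begin{equation}\label{eq:cross}
 \sum_{xy\text{ crosses }t,\ |xy|\ge\ell}\varphi(xy)\le\frac{320}{\ell}.
\end{equation}

Let $R$ be the set of elements reachable from $\hat0$ by an upward path whose
edges are all shorter than $L$. Then $\hat1\notin R$. Call an edge $xy$ an
\emph{exit} if $x\in R$ and $y\notin R$. Every exit has length at least $L$.
Let $x(t)$ be the last element of the random chain $\mathcal C$ with expected
rank at most $t$, and put $\mu(t)=\PP(x(t)\in R)$. This is a right-continuous
step function with $\mu(0)=1$ and $\mu(n+1)=0$. For $t<t'$, the difference
$\mu(t)-\mu(t')$ is at most the flow on the exits $xy$ with $h(y)\in(t,t']$.
In particular, by \eqref{eq:cross}, each downward jump of $\mu$ is at most
$320/L\le1/20$.

Let $t_1$ be the first point with $\mu(t_1)<1/4$, and let $t_0$ be the least
point such that $\mu\le3/4$ on $[t_0,t_1]$. Then $\mu(t_0)\ge7/10$, and
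$1/5\le\mu\le3/4$ on $[t_0,t_1]$. So the exits with $h(y)\in(t_0,t_1]$ carry
flow at least $2/5$.

We next show that both chains are dense in $[t_0,t_1]$. For $t$ in this
interval, \eqref{eq:cross} gives $\PP(h(x(t))\le t-\kappa)\le1/10$. Hence
$(t-\kappa,t]$ contains the expected rank of an element of $R$ and that of an
element outside $R$. If $[t-2\kappa,t]\subseteq[t_0,t_1]$, we can therefore
find $x\in R$ and $y\notin R$ with
\[
 t-2\kappa<h(x)\le t-\kappa<h(y)\le t .
\]
The relation $x<y$ would put $y$ in $R$, because $h(y)-h(x)<L$. So $x$ and
$y$ lie in different chains. It follows that consecutive elements of either
chain, with expected ranks in $[t_0,t_1]$, are at most $2\kappa$ apart.

Put $\gamma=(8c_1\kappa)^{-2}$. Partition $(t_0,t_1]$ into at most
$(n+1)/(\gamma L^2)+1$ windows $(t,t']$ of length at most $\gamma L^2$.
Consider the exits $xy$ with $h(y)$ in one window. Those with $h(x)\le t$
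carry flow at most $320/L$, by \eqref{eq:cross}. Divide the others into at
most four classes, according to the chains containing $x$ and $y$.

Fix a nonempty class $E$. Let $x_0$ and $y_0$ be the first elements in the
window of the corresponding chains. Each chain makes at most $\gamma L^2$
steps within the window, since its steps have length at least one. For
$xy\in E$,
\[
 X_y-X_x\ge L+(\bar X_{y_0}-\bar X_{x_0})
 -|\bar X_y-\bar X_{y_0}|-|\bar X_x-\bar X_{x_0}| .
\]
By Lemma~\ref{lem:fluct},
\[
 \E\min_{xy\in E}(X_y-X_x)\ge L-4c_1\kappa\sqrt\gamma\,L=L/2 .
\]
Lemma~\ref{lem:group} shows that $E$ carries flow at most $2/L$. Summing over
the classes and the windows, we obtain
\[
 \frac25\le\Bigl(\frac{n+1}{\gamma L^2}+1\Bigr)\frac{328}L .
\]
Since $328/L<1/10$, this gives $L^3=O(n)$.
\end{proof}

\end{document}
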